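\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of a lower bound for sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campos, Jenssen, Michelen and
Sahasrabudhe that equal balls can be packed in $\R^d$ with density at least
\[ (1-o(1))\frac{d\log d}{2^{d+1}}\, . \]
The proof minimises one explicit function of a lattice and applies the second
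derivative test. It gives density $cd^{3/2}2^{-d}$, and a variant recovers
Klartag's bound $cd^22^{-d}$.
\end{abstract}

\maketitle

\section{Introduction}

How much of $\R^d$ can be filled by non-overlapping balls of equal radius?
Write $\theta(d)$ for the supremum of the densities of such packings. Beyond the
line and the plane, its value has been found in dimension $3$ by
Hales~\cite{Hales}, in dimension $8$ by Viazovska~\cite{Viazovska}, and in
dimension $24$ by Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV}.

Our concern is with lower bounds as $d\to\infty$. A packing to which no ball can
be added has density at least $2^{-d}$, and the Minkowski--Hlawka
theorem~\cite{Hlawka} supplies lattice packings of twice this density.
Rogers~\cite{Rogers} gained a factor of order $d$ in 1947. His constant was raised
by Davenport and Rogers~\cite{DR}, Ball~\cite{Ball}, Vance~\cite{Vance} and
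Venkatesh~\cite{Venkatesh}, the last of whom also gained a factor $\log\log d$
in infinitely many dimensions. The first superlinear gain valid in all large
dimensions came in 2023.

\begin{theorem}[Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}]\label{thm:main}
As $d\to\infty$,
\[ \theta(d)\ge(1-o(1))\frac{d\log d}{2^{d+1}}\, . \]
\end{theorem}

Klartag~\cite{Klartag} then proved $\theta(d)\ge cd^22^{-d}$ using lattices. A
further factor $\log\log d$ was obtained by Abuya, Gargava and Zhao~\cite{AGZ}
along a sequence of dimensions, and by Gargava, Gr\"obner and Simkin~\cite{GGS} in
all large dimensions. Each of these proofs follows a random process over time: a
nibble in~\cite{CJMS}, and a constrained Brownian motion on matrices in the others.

Here we show that no such process is needed. We prove Theorem~\ref{thm:main} in
the following stronger form.

\begin{theorem}\label{thm:lattice}
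For every $d\ge100$ there is a lattice packing of balls in $\R^d$ with density at
least $\frac1{200}\,d^{3/2}\,2^{-d}$.
\end{theorem}

The proof occupies Sections~\ref{sec:main} and~\ref{sec:contacts}. Apart from
calculus and linear algebra, the only result it takes from elsewhere is Mahler's
compactness theorem.

\subsection{The quadratic bound}
By changing the function that is minimised, we also recover Klartag's theorem,
with the constant that Rezvyakova~\cite{Rez} extracted from his argument.

\begin{theorem}[Klartag~\cite{Klartag}, Rezvyakova~\cite{Rez}]\label{thm:quadratic}
As $d\to\infty$, there are lattice packings of balls in $\R^d$ with density at
least $\big(\frac1{2e}-o(1)\big)d^2\,2^{-d}$.
\end{theorem}

This variant plays no part in the proof of Theorem~\ref{thm:main}, and is given in
the appendix. None of the bounds in this paper is new; the contribution is the
proof. Since it works with lattices, it does not give the results of~\cite{CJMS}
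on spherical codes and independent sets.

\subsection{Methods and related work}
Call a lattice \emph{admissible} if all its non-zero vectors have length at least
$1$, and call its vectors of length exactly $1$ \emph{contacts}. We want an
admissible lattice of small determinant. Korkine and Zolotareff~\cite{KZ}, and
later Voronoi~\cite{Voronoi}, showed that an admissible lattice of least
determinant has at least $d(d+1)$ contacts. With fewer, it could be deformed
without changing the length of any contact, and the strict concavity of $\log\det$
would allow us to lower the determinant.

On its own this does not bound the determinant. So we minimise instead the
determinant times a power of the Epstein zeta function, which is a smooth upper
bound for the number of contacts. For suitable exponents the concavity argument
survives, and the minimiser still has order $d^2$ contacts. Its zeta function is
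therefore large. But the Minkowski--Hlawka lattice has bounded zeta function, so
the minimiser can only compete with it by having a much smaller determinant.

The closest earlier work is that of Klartag~\cite{Klartag}; see also Aubrun's
exposition~\cite{Aubrun}. We take from it the plan of starting from a
Minkowski--Hlawka lattice, which goes back to Rogers~\cite{Rogers}, and of
exploiting the concavity of $\log\det$ in all of the roughly $d^2/2$ directions
that preserve the contacts. Klartag moves randomly in these directions, as in the
discrepancy walk of Lovett and Meka~\cite{LM}. Levy, Ramadas and
Rothvoss~\cite{LRR} derandomised that walk with an exponential potential, and the
zeta function serves as such a potential here. Second derivatives of the zeta
function are also a familiar tool in the study of its own minima, see for
example~\cite{SS}. What we believe to be new is that one penalised minimisation
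can replace the whole evolution, and with it the stochastic calculus, the random
matrix estimates and the bounds on hitting probabilities.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and $\omega_d$ for the volume of the
unit ball of $\R^d$, where $d\ge2$. A lattice is a set $L=B\Z^d$ with $B$ an
invertible real matrix. We put $\det L=|\det B|$ and $L'=L\setminus\{0\}$, and recall
that $\sum_{x\in L'}\|x\|^{-a}$ converges for $a>d$. The symmetric $d\times d$
matrices form a Euclidean space of dimension $d(d+1)/2$ with inner product $\tr(AB)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $L$ is admissible, then the balls of radius $1/2$ centred at its points form a
packing of density
\begin{equation}\label{eq:density}
2^{-d}\,\omega_d/\det L\, .
\end{equation}
Set $s=11d/10$ and, for admissible $L$, define
\[
Z(L)=1+\sum_{x\in L'}\|x\|^{-s}\qquad\text{and}\qquad F(L)=\det L\cdot Z(L)^{3/4}.
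\]
Note that $Z(L)$ exceeds the number of contacts of $L$. We need two lemmas. The
first provides a lattice for comparison, and is proved in Section~\ref{sec:start}.

\begin{lemma}\label{lem:start}
There is an admissible lattice $L_0$ with $\det L_0=11\omega_d$ and $Z(L_0)\le3$.
\end{lemma}

The second is the heart of the argument, and is proved in Section~\ref{sec:contacts}.

\begin{lemma}\label{lem:key}
Let $d\ge100$. Then $F$ attains its minimum over admissible lattices, and every
minimiser has at least $d^2/12$ contacts.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lattice}]
Let $L$ minimise $F$. By the two lemmas,
\[
\det L\cdot(d^2/12)^{3/4}\le F(L)\le F(L_0)\le11\cdot3^{3/4}\,\omega_d\, .
\]
As $11\cdot36^{3/4}<200$, we get $\omega_d/\det L\ge d^{3/2}/200$.
By~\eqref{eq:density} this is Theorem~\ref{thm:lattice}. Theorem~\ref{thm:main}
follows because $d^{3/2}/200\ge\frac12d\log d$ for large $d$.
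\end{proof}

\subsection{Finding a lattice for comparison: Proof of Lemma~\ref{lem:start}}\label{sec:start}
We use a special case of the Minkowski--Hlawka theorem. For completeness we
include the classical proof by averaging over layers (cf.~\cite{DR,Rogers}).

\begin{fact}\label{fact:MH}
Let $f\ge0$ be an integrable function on $\R^d$ that is a non-increasing function
of $\|x\|$. For all $V,\eps>0$ there is a lattice $L$ with $\det L=V$ and
\[ \sum_{x\in L'}f(x)\le\frac1V\int_{\R^d}f+\eps\, . \]
\end{fact}

\begin{proof}
Let $R$ be large and put $b=V/R^{d-1}$. Choose $y\in[0,R)^{d-1}$ uniformly at
random, and consider the following lattice of determinant $V$:
\[ L=\big\{(Rz+jy,\,jb):z\in\Z^{d-1},\ j\in\Z\big\}. \]
Let $g(r)=\int_{\R^{d-1}}f(w,r)\,dw$, which is non-increasing in $|r|$. For
$j\ne0$ the point $jy$ is uniform modulo $R\Z^{d-1}$. So the expected sum of $f$
over the points with $j\ne0$ is
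\[
\frac1{R^{d-1}}\sum_{j\ne0}g(jb)\le\frac1{R^{d-1}b}\int_\R g=\frac1V\int_{\R^d}f\, .
\]
Fix a $y$ for which the sum is at most its expectation. By monotonicity
$f(x)\le C\|x\|^{-d}$, where $C=\omega_d^{-1}\int f$. Hence the non-zero points
with $j=0$ contribute at most $CR^{-d}\sum_{z\in\Z^{d-1}\setminus\{0\}}\|z\|^{-d}$.
This series converges, so the contribution is at most $\eps$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
The function $f(x)=\min\{1,\|x\|^{-s}\}$ has integral
$\omega_d\big(1+\frac d{s-d}\big)=11\omega_d$. So Fact~\ref{fact:MH} gives a lattice
$L_0$ with $\det L_0=11\omega_d$ and $\sum_{x\in L_0'}f(x)<2$. A pair $\pm x\in L_0'$
with $\|x\|\le1$ would contribute $2$ to this sum. Thus $L_0$ is admissible and
$Z(L_0)=1+\sum_{x\in L_0'}f(x)<3$.
\end{proof}

\section{Counting the contacts of a minimiser}\label{sec:contacts}

We first show that a lattice with few contacts can be deformed in many orthogonal
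directions. We then add up the second derivatives of $\log F$ in these directions.

\subsection{Deformations that preserve the contacts}
Let $L$ be an admissible lattice with $k$ contacts. Let $W$ be the space of
symmetric matrices $H$ such that $x^THx=0$ for every contact $x$. The contacts $x$
and $-x$ impose the same linear condition, so $m=\dim W$ satisfies
\begin{equation}\label{eq:dim}
2m\ge d(d+1)-k\, .
\end{equation}
Fix an orthonormal basis $H_1,\dots,H_m$ of $W$. The eigenvalues of each $H_i$
have squares summing to $1$, so for $|\tau|<1$ and $x\in L'$ we may define
\[
L_{i,\tau}=(I+\tau H_i)^{1/2}L\qquad\text{and}\qquad h_i(x)=\frac{x^TH_ix}{\|x\|^2}\, .
\]
The image of $x$ in $L_{i,\tau}$ has squared length $\|x\|^2(1+\tau h_i(x))$.

\begin{fact}\label{fact:deform}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] For every $x\in L'$ we have $\sum_{i=1}^mh_i(x)^2\le1$.
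\item[(b)] The lattice $L_{i,\tau}$ is admissible when $|\tau|$ is small enough.
\item[(c)] The second derivative of $\tau\mapsto\log\det L_{i,\tau}$ at $0$ is $-1/2$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $h_i(x)=\tr(H_iP)$, where $P=xx^T/\|x\|^2$ satisfies $\tr(P^2)=1$. So (a) is
Bessel's inequality. For (b), note that contacts keep their length. As $L$ is
discrete, there is a $\delta>0$ such that all other $x\in L'$ have
$\|x\|^2\ge1+\delta$. Their images have squared length at least
$(1+\delta)(1-|\tau|)$, which is at least $1$ for small $|\tau|$. Finally, if
$\lambda_1,\dots,\lambda_d$ are the eigenvalues of $H_i$, then
\[ \log\det L_{i,\tau}=\log\det L+\frac12\sum_{j=1}^d\log(1+\tau\lambda_j)\, , \]
whose second derivative at $0$ is $-\frac12\sum_j\lambda_j^2=-\frac12$.
\end{proof}

\subsection{The second derivative test and the proof of Lemma~\ref{lem:key}}
The existence of a minimiser comes from Mahler's compactness theorem.

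\begin{theorem}[Mahler~\cite{Mahler}; see {\cite[Chapter V]{Cassels}}]\label{thm:mahler}
Every sequence of admissible lattices in $\R^d$ with bounded determinants has a
subsequence of the form $B_n\Z^d$, where the matrices $B_n$ converge to an
invertible matrix $B$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $\det L\le F(L)$, a minimising sequence for $F$ has bounded determinants.
Pass to a subsequence $B_n\Z^d$ as in Theorem~\ref{thm:mahler}. The limit $B\Z^d$
is admissible and the determinants converge. Moreover
$Z(B\Z^d)\le\liminf Z(B_n\Z^d)$ by Fatou's lemma. So the minimum is attained.

Now let $L$ be a minimiser with $k$ contacts, and fix $1\le i\le m$. Put
\[
z(\tau)=Z(L_{i,\tau})=1+\sum_{x\in L'}\|x\|^{-s}\big(1+\tau h_i(x)\big)^{-s/2}.
\]
Since $|h_i(x)|\le1$ and $\sum_{x\in L'}\|x\|^{-s}$ converges, we may differentiate
term by term near $\tau=0$. This gives
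\[
(\log z)''(0)\le\frac{z''(0)}{z(0)}=\frac{s(s+2)}{4Z(L)}\sum_{x\in L'}\|x\|^{-s}h_i(x)^2 .
\]
By Fact~\ref{fact:deform}(b), the function
$\log F(L_{i,\tau})=\log\det L_{i,\tau}+\frac34\log z(\tau)$ has a local minimum at
$\tau=0$. Its second derivative there is non-negative, so
Fact~\ref{fact:deform}(c) yields
\[
\frac12\le\frac34\cdot\frac{s(s+2)}{4Z(L)}\sum_{x\in L'}\|x\|^{-s}h_i(x)^2 .
\]
Sum this over $i$. By Fact~\ref{fact:deform}(a) and
$\sum_{x\in L'}\|x\|^{-s}\le Z(L)$, we obtain $2m\le\frac34s(s+2)$. Combining this
with~\eqref{eq:dim} and recalling that $s=11d/10$, we conclude that
\[
k\ge d(d+1)-\frac34s(s+2)=\frac{37}{400}d^2-\frac{13}{20}d\ge\frac{d^2}{12}\, ,
\]
where the last step uses $d\ge100$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark*}
The exponent $3/4$ may be replaced by any fixed $\beta\in(0,1)$, provided that $s/d$
is a constant in $(1,\beta^{-1/2})$. The same proof then gives density
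$c_\beta d^{2\beta}2^{-d}$ for large $d$.
\end{remark*}

\appendix

\section{Proof of Theorem~\ref{thm:quadratic}}

To reach the exponent $2$ we replace $\|x\|^{-s}$ by a solution of a heat equation,
and minimise over time as well as over the lattice. Let $\xi$ be a standard
Gaussian random variable. For $t\ge0$ put $M_t=\exp(\sqrt{2t}\,\xi-t)$, so that
$\E M_t^{-a}=e^{a(a+1)t}$. Let $\varphi(y)=y-1-\log y$ for $0<y\le1$ and
$\varphi(y)=0$ for $y\ge1$. For $q>0$ define
\[
u(t,q)=\E\,\varphi(qM_t)\qquad\text{and}\qquad p(t,q)=\P(qM_t<1)\, .
\]
The function $p$ is the analogue of the Gaussian tail with which
Klartag~\cite{Klartag} bounds the probability that a given vector becomes a
contact. Note that $u$ is continuous, non-negative and non-increasing in $q$, and
that $u(0,q)=0$ for $q\ge1$.

\begin{fact}\label{fact:heat}
For $t>0$ the function $u$ is smooth, and the following hold.
\begin{enumerate}
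\item[(a)] We have $\partial_tu=q^2\partial_q^2u=p$, and $p(t,1)\ge1/2$.
\item[(b)] Each of $u$, $|q\,\partial_qu|$ and $p$ is at most $e^{d(d+1)t}q^{-d}$.
\item[(c)] We have
$\displaystyle\int_{\R^d}u(t,\|x\|^2)\,dx=\frac{4\omega_d}{d(d+2)}\,e^{d(d+2)t/4}$.
\end{enumerate}
\end{fact}

\begin{proof}
Put $\psi(r)=\varphi(e^r)$. This is a $C^1$ function with bounded Lipschitz
derivative, and $\psi''-\psi'=\one[r<0]$ for $r\ne0$. The function
\[ w(t,r)=u(t,e^r)=\E\,\psi\big(r-t+\sqrt{2t}\,\xi\big) \]
is the convolution of $\psi$ with a drifting heat kernel. So it is smooth for $t>0$ and
\[
\partial_tw=\partial_r^2w-\partial_rw=\P\big(r-t+\sqrt{2t}\,\xi<0\big)=p(t,e^r)\, .
\]
In the variable $q=e^r$ we have $\partial_r^2-\partial_r=q^2\partial_q^2$. Since also
$p(t,1)=\P(\xi<\sqrt{t/2})$, this proves (a).

For (b), observe that $\varphi(y)$, $|y\varphi'(y)|$ and $\one[y<1]$ are all at most
$y^{-d}$, and take expectations with $y=qM_t$. By scaling, the integral in (c) equals
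$\E M_t^{-d/2}=e^{d(d+2)t/4}$ times
\[
\int_{\R^d}\varphi(\|x\|^2)\,dx=d\omega_d\int_0^1(r^2-1-2\log r)\,r^{d-1}\,dr
=\frac{4\omega_d}{d(d+2)}\, .\qedhere
\]
\end{proof}

For admissible $L$ and $t\ge0$, the role of $F$ is now taken by
\[
G(L,t)=2\log\det L-\frac{d^2t}2+\sum_{x\in L'}u(t,\|x\|^2)\, .
\]

\begin{lemma}\label{lem:parabolic}
For every admissible lattice $L_0$ and every $T>0$, there is an admissible lattice
$L$ with $2\log\det L\le G(L_0,T)$.
\end{lemma}

\begin{proof}
We minimise $G(L,t)$ over admissible $L$ and $t\in[0,T]$. As
$G(L,t)\ge2\log\det L-d^2T/2$, Theorem~\ref{thm:mahler} and Fatou's lemma give a
minimiser $(L,t)$, just as before. If $t=0$ then
$2\log\det L=G(L,0)\le G(L_0,T)$, as required.

Suppose instead that $t>0$, and let $L$ have $k$ contacts. By
Fact~\ref{fact:heat}(a) and~(b), the series below may be differentiated term by
term. Decreasing $t$ cannot decrease $G$, so $\partial_tG(L,t)\le0$. This says that
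$\sum_{x\in L'}p(t,\|x\|^2)\le d^2/2$. Each contact contributes at least $1/2$ to the
sum, and therefore
\begin{equation}\label{eq:time}
\sum_{x\in L,\ \|x\|>1}p(t,\|x\|^2)\le\frac{d^2-k}2\, .
\end{equation}
On the other hand, $\tau\mapsto G(L_{i,\tau},t)$ has a local minimum at $0$ for each
$i$. Taking the second derivative and using Facts~\ref{fact:deform}(c)
and~\ref{fact:heat}(a), we find that
\[ 1\le\sum_{x\in L'}p(t,\|x\|^2)\,h_i(x)^2 . \]
Sum over $i$, recalling that $h_i$ vanishes on the contacts. By
Fact~\ref{fact:deform}(a) and~\eqref{eq:time} we get $2m\le d^2-k$, which
contradicts~\eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Define $T$ by $e^{d(d+2)T/4}=d^2(d+2)/2$, so that $d^2T/4=\log(d^3/2)+o(1)$. Apply
Fact~\ref{fact:MH} with $V=d\omega_d$, $\eps=1/d$ and
\[ f(x)=u(T,\|x\|^2)+2\cdot\one[\|x\|\le1]\, . \]
By Fact~\ref{fact:heat}(c) we have $V^{-1}\int f=2+2/d$. So we obtain a lattice $L_0$
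with $\det L_0=d\omega_d$ and $\sum_{x\in L_0'}f(x)\le2+3/d<4$. A pair $\pm x\in L_0'$
in the unit ball would contribute at least $4$, so $L_0$ is admissible.
Lemma~\ref{lem:parabolic} now gives an admissible $L$ with
\[
\log\det L\le\log(d\omega_d)-\frac{d^2T}4+1+\frac3{2d}
=\log\frac{2e\,\omega_d}{d^2}+o(1)\, ,
\]
and the theorem follows from~\eqref{eq:density}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ}
E.~B. Abuya, N.~Gargava, and Y.~Zhao.
Stochastically evolving ellipsoids with symmetries.
arXiv:2606.05105, 2026.

\bibitem{Aubrun}
G.~Aubrun.
Sphere packings in higher dimension (after Boaz Klartag).
arXiv:2606.13313, 2026.

\bibitem{Ball}
K.~Ball.
A lower bound for the optimal density of lattice packings.
{\em Int. Math. Res. Not.}, 1992(10):217--221, 1992.

\bibitem{CJMS}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe.
A new lower bound for sphere packing.
arXiv:2312.10026, 2023.

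\bibitem{Cassels}
J.~W.~S. Cassels.
{\em An Introduction to the Geometry of Numbers}.
Springer, 1959.

\bibitem{CKMRV}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska.
The sphere packing problem in dimension 24.
{\em Ann. of Math.}, 185:1017--1033, 2017.

\bibitem{DR}
H.~Davenport and C.~A. Rogers.
Hlawka's theorem in the geometry of numbers.
{\em Duke Math. J.}, 14:367--375, 1947.

\bibitem{GGS}
N.~Gargava, M.~Gr\"obner, and M.~Simkin.
A cyclotomic gluing construction for lattice sphere packings.
arXiv:2610.12619, 2026.

\bibitem{Hales}
T.~C. Hales.
A proof of the Kepler conjecture.
{\em Ann. of Math.}, 162:1065--1185, 2005.

\bibitem{Hlawka}
E.~Hlawka.
Zur Geometrie der Zahlen.
{\em Math. Z.}, 49:285--312, 1943.

\bibitem{Klartag}
B.~Klartag.
Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid.
{\em Invent. Math.}, 2026. doi:10.1007/s00222-026-01412-w; arXiv:2504.05042.

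\bibitem{KZ}
A.~Korkine and G.~Zolotareff.
Sur les formes quadratiques positives.
{\em Math. Ann.}, 11:242--292, 1877.

\bibitem{LRR}
A.~Levy, H.~Ramadas, and T.~Rothvoss.
Deterministic discrepancy minimization via the multiplicative weight update method.
In {\em Proceedings of IPCO}, 2017. arXiv:1611.08752.

\bibitem{LM}
S.~Lovett and R.~Meka.
Constructive discrepancy minimization by walking on the edges.
{\em SIAM J. Comput.}, 44:1573--1582, 2015.

\bibitem{Mahler}
K.~Mahler.
On lattice points in $n$-dimensional star bodies. I. Existence theorems.
{\em Proc. Roy. Soc. London Ser. A}, 187:151--187, 1946.

\bibitem{Rez}
I.~Rezvyakova.
On the constant in Klartag's theorem for lattice packings in high dimensions.
arXiv:2608.22590, 2026.

\bibitem{Rogers}
C.~A. Rogers.
Existence theorems in the geometry of numbers.
{\em Ann. of Math.}, 48:994--1002, 1947.

\bibitem{SS}
P.~Sarnak and A.~Str\"ombergsson.
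Minima of Epstein's zeta function and heights of flat tori.
{\em Invent. Math.}, 165:115--151, 2006.

\bibitem{Vance}
S.~Vance.
Improved sphere packing lower bounds from Hurwitz lattices.
{\em Adv. Math.}, 227:2144--2156, 2011.

\bibitem{Venkatesh}
A.~Venkatesh.
A note on sphere packings in high dimension.
{\em Int. Math. Res. Not.}, 2013:1628--1642, 2013.

\bibitem{Viazovska}
M.~S. Viazovska.
The sphere packing problem in dimension 8.
{\em Ann. of Math.}, 185:991--1015, 2017.

\bibitem{Voronoi}
G.~Voronoi.
Nouvelles applications des param\`etres continus \`a la th\'eorie des formes
quadratiques. Premier m\'emoire.
{\em J. Reine Angew. Math.}, 133:97--178, 1908.

\end{thebibliography}

\end{document}
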